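\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\newtheorem{claim}[definition]{Claim}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cW}{\mathcal W}
\newcommand{\bA}{\mathbf A}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Fn}{\operatorname{Fn}}
\newcommand{\Coll}{\operatorname{Coll}}
\newcommand{\dlim}{\operatorname{lim}}

\title[Vanishing derived limits of every width]{Vanishing derived limits of every width with a small continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

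\begin{document}

\begin{abstract}
The derived limits of the inverse systems $\bA_\lambda[H]$, indexed by the functions from a cardinal $\lambda$ to $\omega$, are the basic obstruction to the additivity of strong homology. We show that each of the following is consistent relative to supercompact cardinals:
\begin{itemize}
\item $2^{\aleph_0}=\aleph_{\omega+1}$, and $\dlim^p\bA_\lambda[H]=0$ for all $p\geq1$, all $\lambda$ and all abelian groups $H$;
\item for any given $n\geq 1$, $2^{\aleph_0}=\aleph_{n+1}$, and the same holds for $1\leq p\leq n$.
\end{itemize}
By a theorem of Casarosa and Lambie-Hanson, these values of the continuum are the least possible. The proof uses the ideals that remain when supercompact cardinals are collapsed and Cohen reals are added.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda$ be an infinite cardinal and $H$ an abelian group. For $x\in\omega^\lambda$ put
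$$I(x)=\{(i,l)\in\lambda\times\omega: l\leq x(i)\}.$$
The inverse system $\bA_\lambda[H]$ is indexed by $\omega^\lambda$ with the pointwise order. Its term at $x$ is $\bigoplus_{I(x)}H$, and its bonding maps are the restrictions. We call $\lambda$ the \emph{width} of the system, and write $\bA$ for $\bA_\omega[\mathbb Z]$.

Interest in these systems goes back to Marde\v si\'c and Prasolov \cite{MP}. They showed that strong homology can be additive only if $\dlim^p\bA=0$ for all $p\geq1$, and that $\mathsf{CH}$ implies $\dlim^1\bA\neq0$. On the other hand, $\dlim^1\bA=0$ holds under $\mathsf{PFA}$ \cite{DSV} and after adding $\aleph_2$ Cohen reals \cite{Kamo}. The later results closest to ours are these:
\begin{itemize}
\item All higher limits of $\bA$ vanish after adding weakly compact many Hechler reals \cite{BL}, and after adding $\beth_\omega$ Cohen reals \cite{BHL}.
\item For a given $\lambda$, adding $\beth_\omega(\lambda)$ Cohen reals makes the derived limits additive for systems of width $\lambda$ (Bannister \cite{Ban1}, extending \cite{BBM}).
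\item In degree $1$ the width is irrelevant \cite{Berg}, but in higher degrees it matters \cite{BC}.
\item If $1\leq m<\omega$ and $\mathfrak d=\aleph_m$, then $\dlim^m\bA_\omega[\bigoplus_{\omega_m}\mathbb Z]\neq0$ (Casarosa and Lambie-Hanson \cite{CLH}).
\end{itemize}

The problem of how small the continuum can be when these limits vanish was raised in \cite{BHL}. The results above solve it for countable width when all degrees are taken together, and the answer is $\aleph_{\omega+1}$. Two gaps remain. The known arguments put the continuum above the width, or else make it a former large cardinal. And in a fixed degree $n\geq2$ they use higher-dimensional homogeneous sets, which cost considerably more than $\aleph_{n+1}$ reals. As far as we know, both parts of the following question have been open.

\begin{question}\label{q}
${}$
\begin{enumerate}
\item Can the higher limits of all the systems $\bA_\lambda[H]$ vanish while $2^{\aleph_0}=\aleph_{\omega+1}$?
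\item What is the least value of $2^{\aleph_0}$ compatible with their vanishing in degrees $1,\dots,n$? Even for $\lambda=\omega$, can it be $\aleph_{n+1}$?
\end{enumerate}
\end{question}

We settle both parts.

\begin{theorem}\label{main}
Let $1\leq n\leq\omega$ and suppose that there are $n$ supercompact cardinals. Then there is a forcing extension in which $2^{\aleph_0}=\aleph_{n+1}$ and
$$\dlim^p\bA_\lambda[H]=0$$
for every infinite cardinal $\lambda$, every abelian group $H$ and every finite $p$ with $1\leq p\leq n$.
\end{theorem}

The idea is taken from the work of Hru\v s\'ak, Shelah and Zhang \cite{HSZ} on highly connected monochromatic subgraphs. They use an ideal left over from a collapsed large cardinal to stabilize a color on a pair of positive sets. Instead of looking for a homogeneous set, they then join vertices by short paths crossing between the two sets. Two features of their method matter here. One Levy collapse of a supercompact cardinal supplies ideals on all regular cardinals from $\aleph_2$ on, by the construction of Galvin, Jech and Magidor \cite{GJM} and of Laver. Also, the quotient of the ideal may have a Cohen part, so that $\mathsf{CH}$ may fail.

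We place an ideal of this kind on $\omega^\lambda$. Its generic point trivializes a given cocycle on a generic part of $\lambda\times\omega$. To return to the ground model, we convert the cocycle into one that lives on the powers of the forcing, and stabilize the new cocycle on a box of conditions. The paths of \cite{HSZ} are then replaced by chains of higher dimension crossing between the sides of the box. Each degree costs exactly one aleph.

Generic embeddings have been applied to the cohomology of ordinals by Bergfalk, Lambie-Hanson and Zhang, in work reported in \cite{EH}. They have been applied to the related partition hypotheses in \cite{BBMT,EH,Li}. Comparing mutually generic trivializations is a familiar device in this subject, and Lemma \ref{stair} is the usual double complex argument. Theorem \ref{spread} is a forcing analogue of the vanishing results for definable cocycles in \cite{BBMT}.

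The paper is arranged as follows.
\begin{enumerate}
\item Section \ref{s:fam} defines cochains on a forcing notion and compares two such complexes.
\item Section \ref{s:spread} proves in $\mathsf{ZFC}$ that sufficiently generic families have no higher cohomology.
\item Section \ref{s:ideal} derives vanishing in one more degree from an ideal hypothesis.
\item Section \ref{s:con} establishes this hypothesis and proves Theorem \ref{main}.
\item Section \ref{s:add} treats optimality and additivity.
\item Section \ref{s:q} lists some questions.
\end{enumerate}

\section{Families and their cochains}\label{s:fam}

Fix $\lambda$ and let $S=\lambda\times\omega$. The sets $\{i\}\times\omega$ are the \emph{columns}. A subset of $S$ is \emph{thin} if its intersection with every column is finite. We identify a finitely supported function on a subset of $S$ with its extension by zero. Thus forcing adds no new finitely supported functions into a ground model group.

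\begin{definition}
A \emph{family} is a pair $\cY=(\bQ,\dot Y)$, where $\bQ$ is a poset and $\dot Y$ is a $\bQ$-name for a thin subset of $S$. For $q\in\bQ$ let
$$P(q)=\{s\in S:\text{some }q'\leq q\text{ forces }s\in\dot Y\},$$
and let $\dom\cY=\bigcup_{q\in\bQ}P(q)$.
\end{definition}

A set $X\subseteq\omega^\lambda$ is regarded as the family whose poset is the antichain $X$, with $x$ forcing $\dot Y=I(x)$. When we consider a family in a forcing extension, we keep the same poset and the same name. In particular $X$ is not reinterpreted. The sets $P(q)$ do not change.

Let $R\subseteq S$, let $H$ be an abelian group and let $b\geq-1$. A generic filter for $\bQ^{b+1}$ is a sequence $(G_0,\dots,G_b)$ of mutually generic filters, and we write $Y_j=\dot Y^{G_j}$. Let $C^b(\cY,R)$ be the group of $\bQ^{b+1}$-names, modulo forced equality, for finitely supported functions
$$R\cap Y_0\cap\dots\cap Y_b\to H.$$
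So $C^{-1}(\cY,R)=\bigoplus_RH$. The differential is
$$dz(G_0,\dots,G_{b+1})=\sum_{j\leq b+1}(-1)^jz(G_0,\dots,\widehat{G_j},\dots,G_{b+1}),$$
with all terms restricted to $R\cap Y_0\cap\dots\cap Y_{b+1}$. We speak of cocycles and coboundaries \emph{over $R$}.

For $X\subseteq\omega^\lambda$ we have
$$C^b(X,R)=\prod_{\vec x\in X^{b+1}}\ \bigoplus_{R\cap I(\min\vec x)}H.$$
The complex $(C^b(\omega^\lambda,S))_{b\geq0}$ is the standard one computing $\dlim^b\bA_\lambda[H]$. Indeed, the free systems generated at the points $\min\vec x$ form a projective resolution of the constant system $\mathbb Z$.

\begin{definition}
Let $p\geq 0$. A family $\cY$ is \emph{$p$-acyclic} if for every abelian group $H$ and every thin $R\subseteq\dom\cY$, the complex
$$0\to C^{-1}(\cY,R)\to C^0(\cY,R)\to C^1(\cY,R)\to\cdots$$
is exact at $C^b(\cY,R)$ for $-1\leq b\leq p$.
\end{definition}

Now fix families $\cX=(\bP,\dot X)$ and $\cY=(\bQ,\dot Y)$, a group $H$, and a set $R\subseteq\dom\cX\cap\dom\cY$, not necessarily thin. For $a,b\geq-1$ let $D^{a,b}$ be the group of $\bP^{a+1}\times\bQ^{b+1}$-names for finitely supported functions
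$$R\cap X_0\cap\dots\cap X_a\cap Y_0\cap\dots\cap Y_b\to H.$$
There are commuting differentials $d_1:D^{a,b}\to D^{a+1,b}$ and $d_2:D^{a,b}\to D^{a,b+1}$. Note that $D^{a,-1}=C^a(\cX,R)$ and $D^{-1,b}=C^b(\cY,R)$.

For $a\geq0$, the product lemma identifies $D^{a,b}$ with the group of $\bP^{a+1}$-names for elements of $C^b(\cY,R\cap X_0\cap\dots\cap X_a)$. The set $R\cap X_0\cap\dots\cap X_a$ is thin. So by the maximal principle, if $\bP^{a+1}$ forces that $\cY$ is $k$-acyclic, then the complex $0\to D^{a,-1}\to D^{a,0}\to\cdots$ is exact at $D^{a,b}$ for $-1\leq b\leq k$. The same holds with the roles of $\cX$ and $\cY$ exchanged.

\begin{definition}
Let $p\geq1$. A \emph{staircase} of degree $p$ is a sequence of elements $\chi_a\in D^{a,p-1-a}$, for $-1\leq a\leq p$, such that $d_1\chi_{a-1}=d_2\chi_a$ for $0\leq a\leq p$.
\end{definition}

The two ends of a staircase are $\chi_p\in C^p(\cX,R)$ and $\chi_{-1}\in C^p(\cY,R)$.

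\begin{lemma}\label{stair}
Let $p\geq1$.
\begin{enumerate}
\item Suppose that $\bP^k$ forces $\cY$ to be $(p-1)$-acyclic, for every $k\geq1$. If the end $\chi_{-1}$ of a staircase of degree $p$ is a coboundary, then so is $\chi_p$.
\item Suppose that $\bQ^k$ forces $\cX$ to be $(p-1)$-acyclic, for every $k\geq1$. Let $e\in C^p(\cX,R)$ satisfy $d_2e=d_1\chi$ for some $\chi\in D^{p-1,0}$. Then there is a staircase in which $\chi_p=e$ and $\chi_{-1}$ is a cocycle.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $-1\leq a<p$ we find $\eta_a\in D^{a,p-2-a}$ with $d_1\chi_a=d_2d_1\eta_a$. Choose $\eta_{-1}$ with $\chi_{-1}=d_2\eta_{-1}$. Given $\eta_{a-1}$, where $0\leq a\leq p$, we have
$$d_2(\chi_a-d_1\eta_{a-1})=d_1\chi_{a-1}-d_2d_1\eta_{a-1}=0.$$
If $a<p$, exactness gives $\eta_a$ with $\chi_a-d_1\eta_{a-1}=d_2\eta_a$, and this $\eta_a$ is as required. If $a=p$, then $d_2$ is injective on $D^{p,-1}$, so $\chi_p=d_1\eta_{p-1}$.

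(2) Put $\chi_p=e$ and $\chi_{p-1}=\chi$. Suppose that $0\leq a<p$ and that $\chi_a$ and $\chi_{a+1}$ are defined. Then $d_1d_2\chi_a=d_2d_2\chi_{a+1}=0$, so exactness at $D^{a,p-a}$ gives $\chi_{a-1}$ with $d_1\chi_{a-1}=d_2\chi_a$. At the end, $d_1d_2\chi_{-1}=d_2d_2\chi_0=0$. Since $d_1$ is injective on $D^{-1,p+1}$, we get $d_2\chi_{-1}=0$.
\end{proof}

\section{Spread families and boxes of conditions}\label{s:spread}

\begin{definition}
A family $(\bQ,\dot Y)$ is \emph{spread} if for every $q\in\bQ$ the set $S\setminus P(q)$ meets only finitely many columns.
\end{definition}

The main example is $\dot Y=I(\dot y)$, where $\bQ$ is any product one of whose factors adds $\dot y\in\omega^\lambda$ by finite conditions. A spread family remains spread in every forcing extension.

\begin{theorem}\label{spread}
Let $\cY$ be a spread family. Then $\cY$ is $p$-acyclic for every $p$. Moreover, for $p\geq1$, every $p$-cocycle of $\cY$ over any $R\subseteq\dom\cY$ is a coboundary.
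\end{theorem}

\begin{proof}
We show by induction on $p$ that the statement holds for all spread families in all set forcing extensions. Let $\cY=(\bQ,\dot Y)$.

Suppose first that $p=0$, and let $R\subseteq\dom\cY$ be thin. Every point of $R$ is forced into $\dot Y$ by some condition, so $d$ is injective on $C^{-1}(\cY,R)$. Let $z$ be a $0$-cocycle. For each $s\in R$ choose a condition that forces $s\in\dot Y$ and decides $z(s)$, and call the decided value $\psi(s)$. The cocycle identity in $\bQ^2$ shows that every condition forcing $s\in\dot Y$ forces $z(s)=\psi(s)$. Now take $q$ deciding $z$ to be a particular finitely supported function $h$. Then $\psi$ and $h$ agree on $R\cap P(q)$. The set $R\setminus P(q)$ is finite, as $R$ is thin and $\cY$ is spread. Hence $\psi$ is finitely supported, and $z=d\psi$.

Now let $p\geq1$, and let $z$ be a $p$-cocycle over $R\subseteq\dom\cY$. The following claim is our version of the path argument for frequent pairs in \cite{HSZ}.

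\begin{claim}\label{box}
Suppose that $(q_0,\dots,q_p)\in\bQ^{p+1}$ decides $z$. Then the restriction of $z$ to any set $R'\subseteq R\cap P(q_0)\cap\dots\cap P(q_p)$ is a coboundary.
\end{claim}

\begin{proof}[Proof of the claim]
Let $h$ be the decided value. Let $\cW$ be the family whose poset is $\prod_{l\leq p}\{q:q\leq q_l\}$, and whose name denotes the intersection of the $p+1$ interpretations of $\dot Y$. It is spread, with domain $\bigcap_{l\leq p}P(q_l)$. By the induction hypothesis it is $(p-1)$-acyclic in every forcing extension. Form the groups $D^{a,b}$ over $R'$, with $\cY$ as the first family and $\cW$ as the second. By Lemma \ref{stair}(1), it is enough to find a staircase with $\chi_p=z\restriction R'$ and $\chi_{-1}=0$.

A generic filter $w$ for the poset of $\cW$ is a sequence $(w(0),\dots,w(p))$ of mutually generic filters on $\bQ$ with $q_l\in w(l)$. Let $\tau=(w_0,\dots,w_k)$ be a sequence of mutually generic such filters, with $-1\leq k\leq p$. We define a formal integer combination $\phi(\tau)$ of sequences of filters on $\bQ$ by
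$$\phi(\emptyset)=\emptyset,\qquad \phi(\tau)=(-1)^k\,\phi(\partial\tau)^\frown w_k(k)\quad(k\geq0).$$
Here $\emptyset$ is the empty sequence, $\partial$ is the usual alternating sum of faces, and $\phi$ and concatenation are extended linearly. Induction on $k$ gives three facts.
\begin{enumerate}
\item[(a)] Every sequence occurring in $\phi(\tau)$ has the form $(w_{j_0}(0),\dots,w_{j_k}(k))$. In particular its entries are mutually generic.
\item[(b)] $\partial\phi(\tau)=\phi(\partial\tau)$. Indeed, for $c=\phi(\partial\tau)$ we have $\partial c=0$ and $\partial(c^\frown v)=(\partial c)^\frown v+(-1)^kc$.
\item[(c)] If $k\geq1$, the coefficients of $\phi(\tau)$ sum to $0$. For $k=1$ the sum is $\pm(1-1)$, and the recursion preserves a zero sum.
\end{enumerate}

For $-1\leq a\leq p$, a generic filter for the poset underlying $D^{a,p-1-a}$ consists of a sequence $\sigma$ of $a+1$ filters on $\bQ$ and a sequence $\tau$ as above of length $p-a$. Define
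$$\chi_a(\sigma,\tau)=z(\sigma^\frown\phi(\tau)),$$
where $z$ is extended linearly and each term is restricted to the domain prescribed for $D^{a,p-1-a}$. This makes sense by (a). Clearly $\chi_p=z\restriction R'$. In $\chi_{-1}$, every term is a value of $z$ at a generic filter containing $(q_0,\dots,q_p)$, and so is the restriction of $h$. Hence $\chi_{-1}=0$ by (c).

Finally, let $0\leq a\leq p$, and let $\sigma$ and $\tau$ have lengths $a+1$ and $p-a+1$. The cocycle identity and (b) give
$$0=z\bigl(\partial(\sigma^\frown\phi(\tau))\bigr)=z\bigl((\partial\sigma)^\frown\phi(\tau)\bigr)+(-1)^{a+1}z\bigl(\sigma^\frown\phi(\partial\tau)\bigr).$$
That is, $d_1\chi_{a-1}=(-1)^ad_2\chi_a$. Changing the signs of some of the $\chi_a$ with $a<p$ produces the required staircase.
\end{proof}

Choose any $(q_0,\dots,q_p)$ deciding $z$, and let $R_1=R\cap\bigcap_{l\leq p}P(q_l)$. By Claim \ref{box}, $z\restriction R_1=d\eta$ for some $\eta$.

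For $s\in R\setminus R_1$, choose another condition in $\bQ^{p+1}$ that decides $z$ and each of whose coordinates forces $s\in\dot Y$. The claim gives $\eta_s$ with $z\restriction\{s\}=d\eta_s$. The set $R\setminus R_1$ meets only finitely many columns, so its intersection with $Y_0$ is forced to be finite. Therefore $\eta$ and the $\eta_s$ together define an element of $C^{p-1}(\cY,R)$. Its coboundary is $z$.
\end{proof}

\section{$\sigma$-complete ideals and the vanishing of $\dlim^p$}\label{s:ideal}

Let $X\subseteq\omega^\lambda$. Suppose that $\dot U$ is a $\bQ$-name for an ultrafilter on the ground model power set of $X$, which is $\sigma$-complete for ground model sequences. Then $\dot U$ determines a name $\dot y$ for an element of $\omega^\lambda$, by
$$y(i)=l\iff\{x\in X:x(i)=l\}\in U.$$

\begin{definition}
We say that $\bQ$ \emph{measures} $X$ if there is such a name $\dot U$ for which the family $(\bQ,I(\dot y))$ is spread and has domain $S$.
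\end{definition}

For example, let $J$ be a $\sigma$-complete ideal on $X$. Suppose that the set $\{x\in X:x(i)\geq l\}$ is positive for all $i$ and $l$, and that each positive set meets all of these sets positively, with the exception of finitely many $i$. Then $P(X)/J$ measures $X$. As in \cite[Section 7]{HSZ}, it is convenient to allow any poset that adds the ultrafilter.

\begin{theorem}\label{step}
Let $p\geq1$. Suppose that $\bQ$ measures $X$, and that $\bQ^k$ forces $X$ to be $(p-1)$-acyclic for every $k\geq1$. Then, for every abelian group $H$ and every $R\subseteq S$, every $p$-cocycle of $X$ over $R$ is a coboundary.
\end{theorem}

\begin{proof}
Let $e$ be such a cocycle, and let $\cY=(\bQ,I(\dot y))$. Since $\dom\cY=S$, also $\dom X=S$.

\begin{claim}\label{generic}
$\bQ$ forces that the restriction of $e$ to $R\cap I(\dot y)$ is a coboundary.
\end{claim}

\begin{proof}[Proof of the claim]
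Work in the extension. Let $H^*$ be the ultrapower of $H$ by $U$, formed with ground model functions on $X$, and regard $H$ as a subgroup of $H^*$. For $\vec x\in X^p$ and $s\in R\cap I(y)\cap I(\min\vec x)$ let
$$\psi(\vec x)(s)=[x\mapsto e(x,\vec x)(s)]_U.$$
This is defined, because $s\in I(x)$ for $U$-almost all $x$. By $\sigma$-completeness there is $k<\omega$ such that the support of $e(x,\vec x)$ has size $k$ for almost all $x$. So $\psi(\vec x)$ is nonzero at no more than $k$ points. Thus $\psi$ is a $(p-1)$-cochain over $R\cap I(y)$ with coefficients in $H^*$. The identities $de(x,x_0,\dots,x_p)=0$ show that $d\psi=e$ over this set.

It follows that the image of $\psi$ with coefficients in $H^*/H$ is a $(p-1)$-cocycle. The set $R\cap I(y)$ is thin and $X$ is $(p-1)$-acyclic, so this image is $d\bar\eta$ for some $(p-2)$-cochain $\bar\eta$. Lift $\bar\eta$ to a cochain $\eta$ with coefficients in $H^*$ and the same supports. Then $\psi-d\eta$ takes its values in $H$, and its coboundary is $e$.
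\end{proof}

Form the groups $D^{a,b}$ for $X$ and $\cY$ over $R$. By Claim \ref{generic} and the maximal principle, $d_2e=d_1\chi$ for some $\chi\in D^{p-1,0}$. Lemma \ref{stair}(2) gives a staircase in which $\chi_p=e$ and $\chi_{-1}$ is a $p$-cocycle of $\cY$. By Theorem \ref{spread}, $\chi_{-1}$ is a coboundary and $\cY$ is $(p-1)$-acyclic in every forcing extension. So $e$ is a coboundary by Lemma \ref{stair}(1).
\end{proof}

\section{The consistency of the ideal hypothesis}\label{s:con}

We now prove Theorem \ref{main}. Throughout this section $m$ is finite, and $\Fn(E,\omega)$ denotes the poset of finite partial functions from $E$ to $\omega$.

Let $\kappa_0=\omega_1$, and let $\langle\kappa_m:1\leq m\leq n\rangle$ be an increasing sequence of supercompact cardinals. By Laver's preparation \cite{Laver} (see \cite{Apter} for several cardinals at once), we may work over a model $V_0$ in which each $\kappa_m$ with $m\geq1$ remains supercompact after any $\kappa_m$-directed closed forcing. Let $\theta=\kappa_n$ if $n$ is finite, and $\theta=(\sup_m\kappa_m)^+$ if $n=\omega$. In $V_0$ form the full support product
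$$\mathbb L=\prod_{m<n}\Coll(\kappa_m,{<}\kappa_{m+1}).$$
Write $\mathbb L=\mathbb L_m\times\mathbb L^m$, where $\mathbb L_m$ consists of the first $m$ factors. Then $\mathbb L^m$ is $\kappa_m$-directed closed. Our model is
$$V=V_0[L][g_0],\qquad\text{the extension of }V_0\text{ by }\mathbb L\times\Fn(\theta,\omega).$$

By the usual factor analysis, $\kappa_m=\aleph_{m+1}$ and $\theta=\aleph_{n+1}$ in $V$. We have $\theta^{\aleph_0}=\theta$ in $V_0$; for $n=\omega$ this is Solovay's theorem on regular cardinals above a supercompact. Since $\mathbb L$ is $\sigma$-closed, $2^{\aleph_0}=\aleph_{n+1}$ holds in $V$.

Fix $\lambda$, and let $X=(\omega^\lambda)^V$. For a partial function $u\in V_0$ from $\lambda$ to $\theta$, define $x_u\in X$ by
$$x_u(i)=g_0(u(i))\text{ if }i\in\dom u,\qquad x_u(i)=0\text{ otherwise}.$$

\begin{definition}
For $m\leq n$, an \emph{$m$-extension} is a generic extension of $V$ by $\mathbb R\times\Fn(E,\omega)$, where $E,\mathbb R\in V_0$ and $\mathbb R$ is $\kappa_m$-directed closed in $V_0$.
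\end{definition}

An $(m+1)$-extension is also an $m$-extension, and $V$ itself is an $m$-extension for every $m\leq n$. Combining the two Cohen posets, we can write any $m$-extension as $W=V_0[L][K][g]$. Here $K$ is the generic for $\mathbb R$, and $g\supseteq g_0$ is generic for $\Fn(\gamma,\omega)$ for some ordinal $\gamma\geq\theta$.

\begin{lemma}\label{base}
In every $0$-extension, $X$ is $0$-acyclic.
\end{lemma}

\begin{proof}
Let $W=V_0[L][K][g]$ be a $0$-extension and let $R\in W$ be thin. As $\dom X=S$, the map $d$ is injective on $C^{-1}(X,R)$. A $0$-cocycle glues to a function on $R$ whose support meets every $I(x)$, $x\in X$, in a finite set. So it suffices to show that each countably infinite thin set $Z\in W$ has infinite intersection with some $I(x)$, $x\in X$.

The poset $\mathbb L\times\mathbb R$ is $\sigma$-closed in $V_0$, and Cohen forcing is c.c.c. Hence there are countable sets $a\subseteq\gamma$ and $b\subseteq\lambda$ in $V_0$ such that $Z\subseteq b\times\omega$ and $Z\in V_0[L][K][g\restriction a]$. Choose an injection $u:b\to\theta\setminus a$ in $V_0$. Then $x_u\restriction b$ is Cohen generic over $V_0[L][K][g\restriction a]$. Since $Z$ meets infinitely many columns, $Z\cap I(x_u)$ is infinite.
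\end{proof}

The next lemma adapts the construction in \cite[Section 6]{HSZ}.

\begin{lemma}\label{ideal}
Let $1\leq m\leq n$ and let $W$ be an $m$-extension. In $W$ there is a poset $\bQ$ that measures $X$, such that every extension of $W$ by a finite power of $\bQ$ is an $(m-1)$-extension.
\end{lemma}

\begin{proof}
Write $W=V_1[L_m][g]$, where $V_1=V_0[L^m][K]$ and $L_m,L^m$ are the two parts of $L$. The model $V_1$ is a $\kappa_m$-directed closed extension of $V_0$. So $\kappa_m$ is supercompact in $V_1$, and $V_1$ has no new sequences of ordinals of length less than $\kappa_m$.

In $V_1$, take a supercompactness embedding $j:V_1\to N$ with critical point $\kappa_m$ such that $j(\kappa_m)>\lambda$ and $j\restriction\lambda\in N$. Then
$$j(\mathbb L_m)\cong\mathbb L_m\times\mathbb K,\qquad\text{where }\mathbb K=\Coll\bigl(\kappa_{m-1},[\kappa_m,j(\kappa_m))\bigr).$$
The poset $\mathbb K$ is computed in the same way in $N$, $V_1$ and $V_0$. It is $\kappa_{m-1}$-directed closed in $V_0$. Let $E=j(\gamma)\setminus j''\gamma$, and put
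$$\bQ=\mathbb K\times\Fn(E,\omega).$$
In $V_1$, the second factor is isomorphic to $\Fn(\delta,\omega)$ for an ordinal $\delta$. Moreover $\mathbb R\times\mathbb K^k$ is $\kappa_{m-1}$-directed closed in $V_0$. So every extension of $W$ by $\bQ^k$ is an $(m-1)$-extension.

Let $K'\times g'$ be $\bQ$-generic over $W$, and let $g^*=g'\cup(g\circ j^{-1})$. Then $(L_m\times K')\times g^*$ is generic over $N$ for $j(\mathbb L_m\times\Fn(\gamma,\omega))$, and it contains the pointwise image of $L_m\times g$. So $j$ lifts to an elementary embedding $j:W\to N[L_m\times K'][g^*]$ with $j(g)=g^*$.

Let $\mathcal E$ be the set of partial functions from $\lambda$ to $\theta$ of size less than $\kappa_m$, as computed in $V_1$. Every $u\in\mathcal E$ lies in $V_0$, so $u\mapsto x_u$ is a map from $\mathcal E$ into $X$, and this map belongs to $W$. Put
$$u^*=\{(j(i),\kappa_m+i):i<\lambda\}.$$
This function belongs to $N$ and has size less than $j(\kappa_m)$ there. Its values lie in $[\kappa_m,j(\kappa_m))$. This interval is contained in $E$, and it is contained in $j(\theta)$ because $\theta\geq\kappa_m$. Hence $u^*\in j(\mathcal E)$.

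Let $x^*\in j(X)$ be the value of $j(u\mapsto x_u)$ at $u^*$, and define
$$U=\{A\in P(X)^W:x^*\in j(A)\}.$$
This is an ultrafilter on $P(X)^W$, and it is $\sigma$-complete for sequences in $W$. The function that it determines is
$$y(i)=x^*(j(i))=g'(\kappa_m+i).$$
Each value $y(i)$ can be forced to be any natural number, and a condition in $\bQ$ restricts only finitely many of these values. So $(\bQ,I(\dot y))$ is spread and has domain $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show by induction on $m\leq n$ that $X$ is $m$-acyclic in every $m$-extension. For $m=0$ this is Lemma \ref{base}.

Let $m\geq1$ and let $W$ be an $m$-extension. Since $W$ is also an $(m-1)$-extension, $X$ is $(m-1)$-acyclic in $W$. Take $\bQ$ from Lemma \ref{ideal}. By the induction hypothesis, every finite power of $\bQ$ forces over $W$ that $X$ is $(m-1)$-acyclic. Theorem \ref{step}, applied in $W$, now shows that every $m$-cocycle of $X$ over any $R\subseteq S$ is a coboundary. In particular $X$ is $m$-acyclic in $W$.

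Taking $W=V$ and $R=S$ in the last step gives $\dlim^m\bA_\lambda[H]=0$ in $V$, for $1\leq m\leq n$ and every $H$. The model $V$ does not depend on $\lambda$, so the theorem follows.
\end{proof}

\section{Optimality and additivity}\label{s:add}

\begin{corollary}
Let $1\leq n\leq\omega$, and assume that the existence of $n$ supercompact cardinals is consistent. Then $\aleph_{n+1}$ is the least value of $2^{\aleph_0}$ compatible with the statement that $\dlim^p\bA_\lambda[H]=0$ for all $\lambda$, all $H$ and all finite $p$ with $1\leq p\leq n$. The same is true if only $\lambda=\omega$ is considered.
\end{corollary}

\begin{proof}
The value is attained by Theorem \ref{main}. Conversely, suppose that the statement holds for $\lambda=\omega$. By the theorem of \cite{CLH} quoted in the introduction, $\mathfrak d\neq\aleph_m$ for all finite $m$ with $1\leq m\leq n$. Since $\mathfrak d$ has uncountable cofinality, $2^{\aleph_0}\geq\mathfrak d\geq\aleph_{n+1}$.
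\end{proof}

A \emph{tower} is an inverse sequence of abelian groups. Let $\mathbf G=\langle\mathbf G_i:i<\lambda\rangle$ be a sequence of towers, where $\mathbf G_i$ has terms $G_{i,l}$. Write $\sum\mathbf G$ for the system on $\omega^\lambda$ whose term at $x$ is $\bigoplus_{i<\lambda}G_{i,x(i)}$. The reduction of additivity to the systems $\bA_\lambda[H]$ is due to Bannister \cite{Ban2}. We include an argument that keeps track of the degrees.

\begin{corollary}\label{additive}
In the model of Theorem \ref{main}, the natural map
$$\bigoplus_{i<\lambda}\dlim^p\mathbf G_i\longrightarrow\dlim^p\sum\mathbf G$$
is an isomorphism for every $\lambda$, every sequence $\mathbf G$ of towers and every finite $p\leq n$.
\end{corollary}

\begin{proof}
Let $C(\mathbf G)$ be the complex whose term in degree $p$ is the product of the groups $(\sum\mathbf G)(\min\vec x)$ over all $\vec x\in(\omega^\lambda)^{p+1}$. It computes $\dlim^p\sum\mathbf G$. The subcomplex $C_i(\mathbf G)$ of cochains with values in the $i$-th summand computes $\dlim^p\mathbf G_i$. Let
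$$Z(\mathbf G)=C(\mathbf G)\Big/\bigoplus_{i<\lambda}C_i(\mathbf G).$$
This is an exact functor of $\mathbf G$. The natural map is injective in every degree, because the projections onto the $C_i(\mathbf G)$ commute with $d$. By the long exact sequence, it is surjective in degree $p$ exactly when $Z(\mathbf G)$ has no cohomology in degree $p$.

We prove this for all $\mathbf G$ by induction on $p$. An element of $\dlim\sum\mathbf G$ has only finitely many nonzero coordinates, since otherwise a single $x\in\omega^\lambda$ would detect infinitely many of them. This settles $p=0$.

For $p\geq1$, let $F_{i,l}=\bigoplus_{k\leq l}G_{i,k}$, with the projections as bonding maps. The bonding maps of $\mathbf G_i$ define an embedding $\mathbf G_i\to\mathbf F_i$. The system $\sum\mathbf F$ is a retract of $\bA_\lambda[\bigoplus_{i,k}G_{i,k}]$, so $\dlim^p\sum\mathbf F=0$. Hence $Z(\mathbf F)$ has no cohomology in degree $p$. By the induction hypothesis, $Z(\mathbf F/\mathbf G)$ has none in degree $p-1$. The long exact sequence shows that $Z(\mathbf G)$ has none in degree $p$.
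\end{proof}

\begin{remark}
For $n=\omega$, Corollary \ref{additive} is the algebraic statement from which the additivity of strong homology on locally compact metric spaces is derived in \cite{BBM,Ban1}. Here it holds for all widths in a single model of $2^{\aleph_0}=\aleph_{\omega+1}$.
\end{remark}

\section{Open questions}\label{s:q}

We have not tried to minimize the large cardinal hypothesis. Supercompactness is used to reach all widths at once, and for $n=1$ the results of \cite{Kamo,Berg} indicate that it is more than is needed.

\begin{question}
What is the consistency strength of the statement that $\dlim^p\bA_\lambda[H]=0$ for all $p\geq1$, $\lambda$ and $H$? Does the answer change if we also require $2^{\aleph_0}=\aleph_{\omega+1}$?
\end{question}

Our models satisfy $\mathfrak b=\aleph_1$, and the Cohen reals are essential in Lemmas \ref{base} and \ref{ideal}.

\begin{question}
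For $2\leq n<\omega$, is the conclusion of Theorem \ref{main} consistent with $\mathfrak b=\mathfrak d=\aleph_{n+1}$?
\end{question}

\begin{question}
For $2\leq n<\omega$, is the partition hypothesis $\mathrm{PH}_n$ of \cite{BBMT} consistent with $2^{\aleph_0}=\aleph_{n+1}$?
\end{question}

\end{document}
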